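\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Oz}{Oz}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GKdim}{GKdim}
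\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\vv}{^{\vee\vee}}
\newcommand{\qg}{\mathrm{qgr}}

\title{Reflexive hull discriminants and unique factorization for Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every noetherian PI Artin--Schelter regular algebra has a reflexive hull discriminant over its center, in any dimension and characteristic. In dimension at most four we prove that these algebras are unique factorization rings, so that all the higher extended discriminants exist as well. The second result rests on a Bogomolov inequality for noncommutative projective three-space, together with a description of its equality case.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A discriminant reduces certain questions about a noncommutative algebra to questions about one element. This has been exploited for automorphism groups \cite{CPWZ}, for Zariski cancellation \cite{BZ}, and for Azumaya loci \cite{BY}. An algebra that is not free over its center has at first only a discriminant ideal. Chan, Gaddis, Won and Zhang \cite{CGWZ1} proposed to use a generator of the reflexive hull of this ideal. The basic problem is then whether a generator exists.

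We work over an arbitrary field $\kk$. Let $A$ be a prime algebra of PI degree $n$ which is module-finite over its center $Z$, with $Z$ normal. Let $\tr$ be the reduced trace, and put $(-)^\vee=\Hom_Z(-,Z)$.

\begin{definition}[\cite{CPWZ,CGWZ1}]
Let $p\ge1$ and $1\le v\le n^2$. Let $\MD_v\subseteq Z$ be the ideal generated by the determinants $\det(\tr(a_ib_j))_{i,j=1}^v$ with $a_i,b_j\in A$. A generator of $(\MD_v^p)\vv$ is denoted $\varrho_v^{[p]}$, and a normal generator of $(\MD_v^pA)\vv$ is denoted $\bar\varrho_v^{[p]}$. For $p=1$ and $v=n^2$ these are the \emph{reflexive hull discriminant} $\varrho(A/Z)$ and its \emph{extended} version $\bar\varrho(A/Z)$.
\end{definition}

The default trace in \cite{CGWZ1} is the regular trace $n\cdot\tr$. It gives the same ideals if $\operatorname{char}\kk\nmid n$, and zero ideals otherwise.

The existence theorem of \cite{CGWZ1} (Theorems 0.2 and 4.6 there) gives the extended discriminants of PI skew polynomial rings. The existence of $\varrho(A/Z)$ was left as a question even for those rings. For other regular algebras existence was obtained under a factoriality hypothesis \cite[Theorem 4.8, Questions 4.7 and 4.9]{CGWZ1}. Our first result needs no such hypothesis. We abbreviate Artin--Schelter to AS.

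\begin{theorem}[Corollary \ref{cor:AS}]\label{thm:A}
Let $A$ be any noetherian PI AS regular algebra. Then $\varrho(A/Z)$ and $\bar\varrho(A/Z)$ exist, and both can be taken to be $c^n$ for some $c\in Z$. If $n\mid p$, then $\varrho_v^{[p]}$ and $\bar\varrho_v^{[p]}$ exist for all $v$.
\end{theorem}

The proof is a short determinant argument. It is close to the work of Braun and Hajarnavis \cite{BH}, who showed that the center of a smooth PI algebra with trivial $K_0$ has a class group of finite exponent. Zhu \cite{Zhu} computed discriminants as norms when the base is a central polynomial subalgebra.

The elements $\varrho_v^{[p]}$ do not exist for all $p$ and $v$ [Example \ref{ex:sharp}], but one expects the extended ones to exist. They do if $A$ is a \emph{unique factorization ring} (UFR), that is, if every height one prime of $A$ is generated by a normal element. To our knowledge, the best earlier result is the UFR property in dimension three, due to Liu and Wu \cite{LW}. We do not use it.

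\begin{theorem}\label{thm:B}
Let $A$ be a noetherian PI AS regular algebra of dimension at most four. Then $A$ is a UFR, and $\bar\varrho_v^{[p]}$ exists for all $p$ and $v$.

The same holds in any dimension if there is a chain $A=B_0,B_1,\dots,B_m$ of AS regular algebras, where $B_{i+1}=B_i/(x_i)$ for a homogeneous normal element $x_i$, and $B_m$ has dimension at most four.
\end{theorem}

No assumption is made on the degrees of the generators. Skew polynomial rings have such chains, so Theorem \ref{thm:B} contains \cite[Theorem 4.6]{CGWZ1}. The main step is the following inequality. The invariant $\Delta(M)$ is read off from the Hilbert series of $M$, and stability means slope stability; see Section \ref{sec:slopes}.

\begin{theorem}[Theorem \ref{thm:bog}]\label{thm:C}
Let $A$ be a noetherian PI AS regular algebra of dimension four. Every semistable graded $A$-module $M$ satisfies $\Delta(M)\ge0$. If $M$ is stable and reflexive and $\Delta(M)=0$, then $M$ is a shift of $A$.
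\end{theorem}

For a polynomial ring this inequality is Bogomolov's. A version for certain Clifford orders on $\mathbb P^3$ was proved in \cite{BLMS} by restriction to hyperplanes. A general $A$ need not have central elements of low degree to restrict along. We use the classical inequality only to obtain a crude bound, and then study an almost extremal counterexample. This draws on Mumford's derivation of Kodaira vanishing from Bogomolov's inequality, and on the inductions on the discriminant in \cite{BMS,Li}.

\begin{remark}
We do not prove the UFR property for all PI AS regular algebras of dimension at least five [Question \ref{que}]. Theorem \ref{thm:A} has no restriction on the dimension.
\end{remark}

Section \ref{sec:exist} contains Theorem \ref{thm:A} and the Calabi--Yau case of \cite[Question 4.9]{CGWZ1}. Sections \ref{sec:slopes} and \ref{sec:bog} establish Theorem \ref{thm:C}, and Section \ref{sec:ufr} deduces Theorem \ref{thm:B}. In Section \ref{sec:ex} we answer \cite[Question 4.7]{CGWZ1} for skew polynomial rings, and remove the coprimality hypothesis from the formula for generalized Weyl algebras in \cite[Theorem 0.8(1)]{CGWZ1}. Section \ref{sec:app} gives an application to ozone groups.

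\section{Discriminant divisors and existence}\label{sec:exist}

\begin{hypothesis}\label{hyp}
The center $Z$ of the prime algebra $A$ is a noetherian normal domain, and $A$ is a finitely generated reflexive $Z$-module of rank $n^2$.
\end{hypothesis}

Let $K$ be the fraction field of $Z$ and $Q=A\otimes_ZK$. The letter $\fp$ always denotes a height one prime of $Z$. A finitely generated torsion-free module satisfies $M\vv=\bigcap_\fp M_\fp$. For a finitely generated torsion module $T$, put
\[\dv T=\sum_\fp \operatorname{length}_{Z_\fp}(T_\fp)\,\fp,\]
and set $D_v=\dv(Z/\MD_v)$. Then $\varrho_v^{[p]}$ exists if and only if $pD_v=\dv z$ for some $z\in Z$. In that case $(\MD_v^pA)\vv=\bigcap_\fp zA_\fp=zA$, so $z$ also serves as $\bar\varrho_v^{[p]}$.

The module $A_\fp$ is free over $Z_\fp$, and $(\MD_v)_\fp$ is generated by the $v\times v$ minors of the Gram matrix of $\tr$. Hence each $D_v$ is supported on the support of $D_{n^2}$. Moreover $a\mapsto\tr(a\,\cdot)$ embeds $A$ in $A^\vee$ as a right $A$-module, and
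\begin{equation}\label{eq:diff}
D_{n^2}=\dv(A^\vee/A).
\end{equation}

When $A$ is a maximal order we use the following standard facts \cite{Re,MR}. Each $A_\fp$ is a principal ideal ring whose nonzero ideals are the powers of its radical. The \emph{ramification index} $e_\fp$ is defined by $\fp A_\fp=(\rad A_\fp)^{e_\fp}$. The height one primes of $A$ are the ideals $P_\fp=A\cap\rad A_\fp$. They freely generate the abelian group $\Div A$ of reflexive fractional ideals, whose product is $(IJ)\vv$.

\begin{lemma}\label{lem:det}
Assume Hypothesis \ref{hyp}. Let $T$ be a $Z$-torsion right $A$-module with a finite resolution by finitely generated free $A$-modules. Then $\dv T=n\dv c$ for some $c\in Z$.
\end{lemma}

\begin{proof}
Let $(F_\bullet,\partial)$ be the resolution. The complex $F_\bullet\otimes K$ is exact, so it has a $Q$-linear contraction $h$. The map
\[\phi=\partial+h\colon F_{\rm odd}\otimes K\to F_{\rm even}\otimes K\]
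is an isomorphism. Thus $\phi\in GL_m(Q)$ for some $m$, and $\det_K\phi=c^n$, where $c\in K^\times$ is the reduced norm of $\phi$.

Fix $\fp$, and use one $Z_\fp$-basis of $A_\fp$ in every summand. Then $\det_K\phi$ is the determinant of the based exact complex $F_\bullet\otimes K$, which does not depend on the $K$-linear contraction. Over the discrete valuation ring $Z_\fp$, the complex $(F_\bullet)_\fp$ is the direct sum of a split exact complex and a two-term diagonal presentation of $T_\fp$. So $c^n$ has valuation $\operatorname{length}T_\fp$ at $\fp$. These valuations are nonnegative, so $c\in Z$.
\end{proof}

\begin{theorem}\label{thm:exist}
Assume Hypothesis \ref{hyp}, and suppose that every finitely generated right $A$-module has a finite resolution by finitely generated free modules.
\begin{enumerate}
\item There is $c\in Z$ such that $c^n$ is both $\varrho(A/Z)$ and $\bar\varrho(A/Z)$.
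\item If $n\mid p$, then $\varrho_v^{[p]}$ and $\bar\varrho_v^{[p]}$ exist for all $v$.
\item If $A$ is a maximal order, it suffices in {\rm(2)} that $n\mid pe_\fp$ for all $\fp$ in the support of $D_{n^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{lem:det} to \eqref{eq:diff}.

(2) We have $\dv(A/\fp A)=n^2\fp$. By Lemma \ref{lem:det}, $n\fp$ is principal for every $\fp$. Hence $pD_v$ is principal.

(3) The $e_\fp$ radical layers of $A_\fp/\fp A_\fp$ have equal length, so $\dv(A/P_\fp)=(n^2/e_\fp)\fp$. By Lemma \ref{lem:det}, $(n/e_\fp)\fp$ is a principal divisor. Again $pD_v$ is principal.
\end{proof}

Stafford and Zhang \cite{SZ} proved that a noetherian PI AS regular algebra is a domain, a maximal order, and module-finite over its affine center. They also proved that it is Auslander regular and Cohen--Macaulay. In particular it satisfies Hypothesis \ref{hyp}. Finitely generated projective modules over a noetherian connected graded algebra of finite global dimension are stably free \cite[Chapter 12]{MR}, so finite free resolutions exist. We obtain Theorem \ref{thm:A} in the following form.

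\begin{corollary}\label{cor:AS}
All three parts of Theorem \ref{thm:exist} hold for every noetherian PI AS regular algebra.
\end{corollary}

For Calabi--Yau algebras, graded or not, the discriminants are trivial. In characteristic zero this is essentially the observation of Stafford and Van den Bergh that such algebras are unramified in codimension one \cite[Section 3]{SVdB}.

\begin{proposition}
Assume Hypothesis \ref{hyp}, with $Z$ affine and $\operatorname{char}\kk\nmid n$. If $\Hom_Z(A,\omega_Z)\cong A$ as bimodules, then $\varrho_v^{[p]}=\bar\varrho_v^{[p]}=1$ for all $p$ and $v$.
\end{proposition}

\begin{proof}
Localizing the isomorphism gives a linear map $\tau\colon A_\fp\to Z_\fp$ such that $\tau(ab)$ is a perfect symmetric pairing. As $\dim_KQ/[Q,Q]=1$, we have $\tau=c\tr$ with $c\in K$. Since $\tau(1)=cn$, we get $c\in Z_\fp$. The Gram determinant of $\tau$ is a unit, and it is $c^{n^2}$ times that of $\tr$. So the latter is a unit, and $D_v=0$ for all $v$.
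\end{proof}

\begin{example}
Homological homogeneity alone does not imply existence. Let $Z$ be the coordinate ring of an affine elliptic curve over $\mathbb C$, and let $\mathfrak m$ be a maximal ideal of infinite order in $\Cl(Z)$. The order $A=\left(\begin{smallmatrix}Z&\mathfrak m\\ Z&Z\end{smallmatrix}\right)$ is hereditary, and $\MD_4=\mathfrak m^2$. If $\mathfrak m^{2p}A=uA$, then the norm of $u$ generates $\mathfrak m^{8p}$, which is impossible. So no $\bar\varrho_4^{[p]}$ exists.
\end{example}

\section{Slopes and reflexive ideals}\label{sec:slopes}

In Sections \ref{sec:slopes}--\ref{sec:ufr}, $A$ is a noetherian PI AS regular algebra of dimension $d$ and Gorenstein parameter $\ell$. Modules are finitely generated graded right modules unless we say otherwise, and $M(j)_i=M_{i+j}$. We put $\codim M=d-\GKdim M$. By the Cohen--Macaulay property, this is the least $i$ with $\Ext_A^i(M,A)\ne0$.

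For torsion-free $M$, the double $A$-dual is $Z$-reflexive and agrees with $M$ at every $\fp$, because $A_\fp$ is hereditary. So it equals $M\vv$, and the word ``reflexive'' is unambiguous.

Let $h_M(t)$ be the Hilbert series. A finite free resolution shows that $q_M=h_M/h_A$ lies in $\ZZ[t^{\pm1}]$. The polynomial $q_\kk$ has degree $\ell$, constant term $1$ and leading coefficient $\pm1$, and it is divisible by $(1-t)^d$. Define
\[\ch(M)=q_M(e^{-s})=r(M)+\ch_1(M)s+\ch_2(M)s^2+\cdots.\]
This is additive on exact sequences, and $\ch(M(j))=e^{js}\ch(M)$. The integer $r(M)$ is the rank of $M$ over $A$. If $M\neq0$, the first nonzero coefficient is that of $s^{\codim M}$, and it is positive.

\begin{definition}
If $r=r(M)>0$, put
\[\mu(M)=\frac{\ch_1(M)}{r},\qquad \Delta(M)=\ch_1(M)^2-2r\ch_2(M)\in\ZZ,\qquad \nu(M)=-\frac{\Delta(M)}{r^2}.\]
A nonzero torsion-free module $M$ is \emph{semistable} if $\mu(N)\le\mu(M)$ for all nonzero submodules $N$. It is \emph{stable} if moreover the inequality is strict whenever $r(N)<r(M)$.
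\end{definition}

Torsion-free modules of rank one are stable. The numbers $\Delta$ and $\nu$ are invariant under shifts, and
\begin{gather}
2\ch_2=r(\mu^2+\nu),\qquad \log\ch=\log r+\mu s+\tfrac12\nu s^2+\cdots,\label{eq:log}\\
q_M(e^{s})\,q_M(e^{-s})=r^2-\Delta(M)s^2+O(s^4).\label{eq:norm}
\end{gather}

\begin{lemma}\label{lem:basic}
Let $M\ne0$ be torsion-free.
\begin{enumerate}
\item $M$ has a finite filtration whose factors are stable, with non-increasing slopes.
\item If $M$ and $N$ are semistable and $\mu(M)>\mu(N)$, then every degree zero map $M\to N$ vanishes.
\item $M\vv$ has the same rank and slope as $M$, and it is stable if $M$ is. We have $\nu(M\vv)\ge\nu(M)$, with equality only if $\codim M\vv/M\ge3$.
\item If $M$ is reflexive and $\codim T\ge2$, then $\Hom_A(T,M)=\Ext^1_A(T,M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $M$ embeds in a free module, so the slopes of its submodules are bounded above. They have bounded denominators. Choose a submodule of maximal slope, and of least rank among those, and saturate it. The result is stable. The quotient is torsion-free and has no submodule of larger slope, so we can use induction on the rank.

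(2) A nonzero image would have slope at least $\mu(M)$ and at most $\mu(N)$.

(3) The quotient $M\vv/M$ has codimension at least two. So its $r$ and $\ch_1$ vanish, and its $\ch_2$ is nonnegative, and is zero only in codimension at least three. For stability, intersect a submodule of $M\vv$ with $M$.

(4) The first group vanishes because $T$ is torsion. Given $0\to M\to G\to T\to0$, the map $G\to G\otimes K=M\otimes K$ lands in $\bigcap_\fp M_\fp=M$. It is therefore a retraction.
\end{proof}

A one-sided reflexive ideal usually has $\Delta\neq0$. Two-sided ones behave differently.

\begin{lemma}\label{lem:twosided}
If $I$ is a nonzero graded reflexive two-sided ideal, then $\Delta(I)=0$.
\end{lemma}

\begin{proof}
Since $I$ is a second syzygy, the Auslander condition gives $\codim\Ext^i_A(I,A)\ge3$ for $i\ge1$. So at a prime of $Z$ of height at most two, $I$ has finite projective dimension and no higher Ext into $A$. It is therefore projective there. It follows that the $Z$-modules $\Ext_A^i(I,I)$, $i\ge1$, have codimension at least three. Since $A$ is a maximal order, $\Hom_A(I,I)=A$.

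A finite free resolution of $I$ gives
\[q_I(t^{-1})h_I(t)=\sum_i(-1)^ih_{\Ext^i_A(I,I)}(t).\]
Dividing by $h_A$, we find $q_I(e^s)q_I(e^{-s})=1+O(s^3)$. Now use \eqref{eq:norm}.
\end{proof}

\section{A Bogomolov inequality in dimension four}\label{sec:bog}

In this section $d=4$. Let $\qg\,A$ be the category of modules modulo finite-dimensional ones. We use the following known properties.
\begin{enumerate}
\item[(a)] $\Ext^i_\qg(M,N)=\varinjlim_m\Ext^i_A(M_{\ge m},N)_0$. These spaces are finite-dimensional and vanish for $i>3$ \cite[Sections 7 and 8]{AZ}.
\item[(b)] For $i=0,1,2,3$, the space $\Ext^i_\qg(A,A(k))$ has dimension $\dim A_k$, $0$, $0$, $\dim A_{-k-\ell}$, respectively \cite[Theorem 8.1]{AZ}.
\item[(c)] (Serre duality \cite[Appendix A]{DV}.) There is a graded automorphism $\sigma$ of $A$ such that $\Ext^i_\qg(M,N)^*\cong\Ext^{3-i}_\qg(N,M^\sigma(-\ell))$. Here $M^\sigma$ is $M$ with the action twisted by $\sigma$.
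\end{enumerate}
If $N$ is reflexive, then $\Hom_\qg(M,N)=\Hom_A(M,N)_0$ by Lemma \ref{lem:basic}(4). We write $\chi(M,N)=\sum_i(-1)^i\dim\Ext^i_\qg(M,N)$.

\begin{lemma}\label{lem:euler}
If $\chi(M,N(k))=0$ for $-\ell<k<0$, then
\[q_M(e^s)\,q_N(e^{-s})=\chi(M,N)+O(s^4).\]
\end{lemma}

\begin{proof}
Define a linear map $\lambda\colon\ZZ[t^{\pm1}]\to\ZZ$ by $\lambda(t^j)=\chi(A,A(-j))$, and put $g=q_M(t^{-1})q_N(t)$. Free resolutions give $\chi(M,N(k))=\lambda(t^{-k}g)$. Since $\kk$ is zero in $\qg\,A$, the map $\lambda$ kills the ideal $(q_\kk)$. By (b), $\lambda(1)=1$, $\lambda(t^\ell)=-1$, and $\lambda(t^j)=0$ for $0<j<\ell$.

Modulo $q_\kk$, the element $g$ is congruent to a polynomial $g'$ of degree less than $\ell$. If $g'$ had degree $j>0$, then $\lambda(t^{\ell-j}g')$ would be minus its leading coefficient, contrary to the hypothesis. So $g'$ is the constant $\lambda(g)=\chi(M,N)$. Finally, $(1-t)^4$ divides $q_\kk$.
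\end{proof}

Next we prove a crude form of the inequality. We need the classical statement that a slope semistable torsion-free sheaf on $\mathbb P^3$, over any field, satisfies $\ch_1^2\ge2r\ch_2$. See \cite[Theorem 7.3.1]{HL} in characteristic zero. In positive characteristic use \cite[Theorem 3.2]{La}, together with the fact that semistable sheaves on projective space are strongly semistable \cite[Section 2]{La}.

\begin{lemma}\label{lem:crude}
The function $\nu$ is bounded above on stable $A$-modules.
\end{lemma}

\begin{proof}
Choose a polynomial subring $S\subseteq Z$, with four variables of the same degree $m$, over which $A$ is finite. Section \ref{sec:slopes} applies to $S$, and we write $\mu^S$ and $\nu^S$ for the resulting invariants. A stable $S$-module is concentrated in one class of degrees modulo $m$. After shifting and dividing degrees by $m$, it defines a stable sheaf on $\mathbb P^3$. Hence it has $\nu^S\le0$.

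For an $A$-module $F$ we have $h_F/h_S=(h_F/h_A)(h_A/h_S)$. So by \eqref{eq:log}, $\mu^S(F)-\mu(F)$ and $\nu^S(F)-\nu(F)$ do not depend on $F$. It suffices to bound $\nu^S(F)$.

Let $F$ be stable over $A$. Filter it over $S$ as in Lemma \ref{lem:basic}(1), with factors $G_1,\dots,G_k$ of $S$-slopes $\mu_1\ge\dots\ge\mu_k$. Write $A=\sum_jSa_j$ with $a_j$ homogeneous of degree at most $C$.

The $A$-submodule $G_1A$ is a quotient of $\bigoplus_jG_1(-\deg a_j)$. Hence
\[\mu_1-C\le\mu^S(G_1A)\le\mu^S(F).\]
Let $\pi\colon F\to G_k$ be the projection. The map $f\mapsto(\pi(fa_j))_j$ from $F$ to $\bigoplus_jG_k(\deg a_j)$ has kernel $\{f\mid\pi(fA)=0\}$, which is an $A$-submodule. Its image is thus a nonzero torsion-free quotient of the $A$-module $F$. This gives $\mu^S(F)\le\mu_k+C$.

So $|\mu_i-\mu^S(F)|\le C$ for all $i$. Let $w_i$ be the ratio of the $S$-ranks of $G_i$ and $F$. By \eqref{eq:log},
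\[\nu^S(F)=\sum_iw_i\nu^S(G_i)+\sum_iw_i(\mu_i-\mu^S(F))^2\le C^2.\qedhere\]
\end{proof}

The next lemma says that a nonsplit extension increases $\nu$ on average.

\begin{lemma}\label{lem:ext}
Let $F,F'$ be stable reflexive modules with invariants $(r,\mu,\nu)$ and $(r',\mu',\nu')$. Suppose $\mu>\mu'$ and $\Ext^1_\qg(F,F')\ne0$. Then there are finitely many stable reflexive modules $G_i$, with invariants $(r_i,\mu_i,\nu_i)$ and $\mu'\le\mu_i\le\mu$, such that
\[\sum r_i=r+r',\qquad \sum r_i\mu_i=r\mu+r'\mu',\qquad \sum r_i\nu_i\ge r\nu+r'\nu'+L,\]
where $L=\sum r_i(\mu-\mu_i)(\mu_i-\mu')$ is strictly positive.
\end{lemma}

\begin{proof}
By (a), there is a nonsplit sequence $0\to F'\to G\to F_{\ge m}\to0$ for some $m$. The module $F_{\ge m}$ is stable and has the same $r$, $\ch_1$ and $\ch_2$ as $F$. Filter $G$ as in Lemma \ref{lem:basic}(1), with factors $G_i$. The first factor maps nontrivially to $F'$ or $F_{\ge m}$, and the last receives a nonzero map from one of them. So $\mu'\le\mu_i\le\mu$ by Lemma \ref{lem:basic}(2).

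Additivity of $r$ and $\ch_1$ gives the two equalities, and these imply $L=r\mu^2+r'\mu'^2-\sum r_i\mu_i^2$. Additivity of $\ch_2$ then gives $\sum r_i\nu_i=r\nu+r'\nu'+L$.

Suppose $L=0$. Then each $\mu_i$ is $\mu$ or $\mu'$, so the factors of slope $\mu$ form a submodule $G'\subseteq G$ of rank $r$. Nonzero submodules of $F'$ have slope less than $\mu$, and those of $F_{\ge m}$ have slope at most $\mu$. As $\mu(G')=\mu$, it follows that $G'\cap F'=0$. Thus $G'$ embeds in $F_{\ge m}$, and the cokernel $T$ has $r=\ch_1=0$. The extension splits over $G'$, so it comes from $\Ext^1_A(T,F')$. This group is zero by Lemma \ref{lem:basic}(4), a contradiction. Hence $L>0$.

Now replace each $G_i$ by $G_i\vv$ and apply Lemma \ref{lem:basic}(3).
\end{proof}

\begin{theorem}\label{thm:bog}
Every semistable $A$-module has $\Delta\ge0$. A stable reflexive module with $\Delta=0$ is isomorphic to some $A(j)$.
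\end{theorem}

\begin{proof}
A semistable module is filtered by stable modules of the same slope. By \eqref{eq:log} and Lemma \ref{lem:basic}(3), the inequality therefore reduces to showing that $\nu\le0$ on stable reflexive modules.

\medskip
{\bf Step 1: a minimal counterexample.} Let $\nu^*$ be the supremum of $\nu$ on stable reflexive modules. It is finite by Lemma \ref{lem:crude}. Suppose $\nu^*>0$. Choose rational numbers $0<a<\nu^*<b$ with $b-a\le\frac14$. Consider the stable reflexive modules $F$ with $\nu(F)\ge a$. The numbers
\[r(F)^2(b-\nu(F))=b\,r(F)^2+\Delta(F)\]
are positive and have bounded denominators. Fix an $F$ for which this number is least. Put $r=r(F)$, $\mu=\mu(F)$ and $\delta=b-\nu(F)$, so that $0<\delta\le\frac14$.

\medskip
{\bf Step 2: vanishing.} We claim that $\Ext^1_\qg(F,F^\tau(-k))=0$ for all $k\ge1$ and every graded automorphism $\tau$ of $A$. The module $F^\tau(-k)$ is stable and reflexive. It has the same rank and the same $\nu$ as $F$, and its slope is $\mu'=\mu-k$. If the claim fails, take the $G_i$ from Lemma \ref{lem:ext} and put $\delta_i=b-\nu_i$. Then
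\begin{equation}\label{eq:delta}
\sum r_i=2r,\qquad \sum r_i\delta_i\le2r\delta-L.
\end{equation}
If $r_i\le r$, then $\delta_i\ge\delta$, by the minimality of $F$. Since $L>0$, some $G_i$, say $G_1$, must therefore have rank $r_1=r+u$ with $u>0$. The other $G_i$ have total rank $r-u$. So \eqref{eq:delta} gives
\begin{equation}\label{eq:delta1}
r_1\delta_1\le r_1\delta-L.
\end{equation}
In particular $\nu_1>\nu(F)\ge a$.

Put $x=\mu-\mu_1$ and $y=\mu_1-\mu'$, so that $x+y=k$. We have $\sum r_i(\mu-\mu_i)=rk$, and the terms with $i\ne1$ contribute at most $(r-u)k$. Thus $r_1x\ge uk$. In the same way $r_1y\ge uk$. Consequently
\[L\ge r_1xy\ge uk\max(x,y)\ge u/2.\]
Combining this with \eqref{eq:delta1},
\[r_1^2\delta_1\le r_1^2\delta-\tfrac12r_1u=r^2\delta+u\left((r_1+r)\delta-\tfrac12r_1\right)<r^2\delta,\]
because $r<r_1$ and $\delta\le\frac14$. This contradicts the choice of $F$ and proves the claim.

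\medskip
{\bf Step 3: the inequality.} Let $-\ell<k<0$. The group $\Ext^i_\qg(F,F(k))$ vanishes for $i=0$ by stability, and for $i=1$ by Step 2. For $i=2,3$ it is dual to $\Ext^{3-i}_\qg(F,F^\sigma(-\ell-k))$, which vanishes for the same reasons. So $\chi(F,F(k))=0$ in this range. Lemma \ref{lem:euler} and \eqref{eq:norm} now give $\Delta(F)=0$. This contradicts $\nu(F)\ge a>0$, and the inequality follows.

\medskip
{\bf Step 4: equality.} Let $F,F'$ be stable and reflexive, with $\Delta(F)=\Delta(F')=0$ and $\mu(F)>\mu(F')$. Then
\begin{equation}\label{eq:kod}
\Hom_\qg(F,F')=\Ext^1_\qg(F,F')=0.
\end{equation}
Indeed, a nonzero $\Ext^1$ would give $0\ge\sum r_i\nu_i\ge L>0$ in Lemma \ref{lem:ext}.

Now let $F$ be stable and reflexive with $\Delta(F)=0$. After a shift, $-1<\mu(F)\le0$. By \eqref{eq:kod}, $\Ext^i_\qg(A,F(k))=0$ for $i=0,1$ and $k<0$. For $i=2,3$ and $k>-\ell$ this group is dual to $\Ext^{3-i}_\qg(F(k),A(-\ell))$, which also vanishes by \eqref{eq:kod}. Lemma \ref{lem:euler} gives
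\[\ch(F)=\chi(A,F)+O(s^4).\]
Hence $\mu(F)=0$ and $0<r(F)=\chi(A,F)\le\dim F_0$.

A nonzero element of $F_0$ defines an embedding $A\to F$. By stability, $r(F)=1$. The cokernel then has $r=\ch_1=0$, so it splits off by Lemma \ref{lem:basic}(4). It is zero because $F$ is torsion-free.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:ufr}

The dimension $d$ is again arbitrary. Consider the following condition on $A$.
\begin{enumerate}
\item[(B)] Every reflexive module $I$ of rank one has $\Delta(I)\ge0$, and equality implies $I\cong A(j)$ for some $j$.
\end{enumerate}

\begin{lemma}\label{lem:low}
Condition {\rm(B)} holds if $d\le4$.
\end{lemma}

\begin{proof}
Let $A'=A[y_1,\dots,y_{4-d}]$, with central variables of degree one. This is a noetherian PI AS regular algebra of dimension four. The $A'$-module $I\otimes_AA'$ is reflexive of rank one and has the same polynomial $q_I$. By Theorem \ref{thm:bog}, $\Delta(I)\ge0$, and equality forces $q_I=t^{-j}$ for some $j$. In that case a nonzero element of degree $-j$ generates a copy of $A(j)$ in $I$. This copy has the same Hilbert series as $I$, so it is all of $I$.
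\end{proof}

The next argument is modeled on Grothendieck's Lefschetz theorem for local Picard groups.

\begin{lemma}\label{lem:lift}
Let $x\in A$ be a nonzero homogeneous normal element of positive degree. If $\bar A=A/(x)$ is AS regular and satisfies {\rm(B)}, then $A$ satisfies {\rm(B)}.
\end{lemma}

\begin{proof}
Let $I$ be reflexive of rank one, and put $\bar I=I/Ix$. We can embed $I$ in a free module with torsion-free cokernel, so $\bar I$ is torsion-free over $\bar A$. Since $x$ acts injectively on $I$, the polynomial $q_{\bar I}$, computed over $\bar A$, equals $q_I$. For the same reason $\Ext^i_A(I,\bar A)=\Ext^i_{\bar A}(\bar I,\bar A)$. Let $J$ be the reflexive hull of $\bar I$ over $\bar A$. Then
\[\Delta(I)=\Delta(\bar I)\ge\Delta(J)\ge0.\]

Suppose $\Delta(I)=0$. After a shift, $J=\bar A$, and $\bar A/\bar I$ has codimension at least three over $\bar A$. Therefore
\[\Ext^1_A(I,\bar A)=\Ext^2_{\bar A}(\bar A/\bar I,\bar A)=0.\]
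So left multiplication by $x$ is surjective on $\Ext^1_A(I,A)$. This graded module is bounded below, hence zero. It follows that $I\to\bar I\subseteq\bar A$ lifts to a nonzero map $I\to A$ of degree zero. The lift is injective, and its cokernel has $r=\ch_1=0$. By Lemma \ref{lem:basic}(4) it is an isomorphism.
\end{proof}

\begin{proposition}\label{pro:ufr}
If $A$ satisfies {\rm(B)}, then every nonzero reflexive two-sided ideal $I$, graded or not, is generated by a normal element.
\end{proposition}

\begin{proof}
If $I$ is graded, then $I=uA$ by Lemma \ref{lem:twosided} and (B). As $I$ is two-sided, $A\subseteq uAu^{-1}$. Since $A$ is a maximal order, equality holds, so $u$ is normal.

In general, let $\tilde A$ be obtained by inverting the nonzero homogeneous elements of $Z$. It is a domain which is finite over a graded field, so all its nonzero homogeneous elements are units. Define the width of a nonzero element to be the difference between its highest and lowest degrees. Choose a nonzero $z\in I\tilde A$ of least width, scaled so that its lowest term is $1$. For each homogeneous unit $w$, the element $wzw^{-1}-z$ lies in $I\tilde A$ and is zero by minimality. So $z$ is central, and division with remainder gives $I\tilde A=z\tilde A$.

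There is now a nonzero homogeneous $c\in Z$ such that $J=cz^{-1}I$ is an ideal of $A$ containing $c^2$. In $\Div A$, the ideal $J$ is a product of height one primes containing $c$. These are minimal over the graded ideal $cA$, so they are graded. Hence $J$ is graded. It therefore has a normal generator, and so does $I=zc^{-1}J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemmas \ref{lem:low} and \ref{lem:lift}, $A$ satisfies (B). Apply Proposition \ref{pro:ufr} to the height one primes and to the ideals $(\MD_v^pA)\vv$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Skew polynomial rings}
Let $A=\kk_{\mathbf p}[x_1,\dots,x_d]$, with all parameters roots of unity. Let $\Gamma\subseteq\ZZ^d$ be the lattice of exponents of the central Laurent monomials; it has index $n^2$. Let $f_i>0$ generate the image of $\Gamma$ under the $i$th projection. These integers were studied in \cite{CGWZ2}.

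\begin{proposition}\label{pro:skew}
Up to scalars,
\[\bar\varrho_v^{[p]}=\prod_{i=1}^dx_i^{\,p\max(0,\,f_iv-n^2)}.\]
The element $\varrho_v^{[p]}$ exists exactly when this monomial is central. In particular
\[\varrho(A/Z)=\prod_ix_i^{n^2(f_i-1)}.\]
\end{proposition}

\begin{proof}
Fix $i$ and invert all $x_j$ with $j\ne i$. The center becomes a polynomial ring in one variable $\pi$ over a Laurent polynomial ring, where $\pi$ is a monomial with $x_i$-exponent $f_i$. The algebra is free over this center. A basis consists of monomials $x^u$ representing $\ZZ^d/\Gamma$ with $0\le u_i<f_i$, and exactly $n^2/f_i$ of them have $u_i=0$.

Noncentral monomials have trace zero, and $n$ is invertible in $\kk$. So the Gram matrix has one nonzero entry in each row and column. The entry in row $u$ is a unit if $u_i=0$, and a unit times $\pi$ otherwise. Thus $\MD_v$ is locally generated by $\pi^{\max(0,\,v-n^2/f_i)}$.

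These $d$ localizations account for all height one primes of $Z$, which proves the first formula. The remaining claims follow from $A^\times=\kk^\times$ and Theorem \ref{thm:A}.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\xi$ be a primitive $n$th root of unity and let $e>1$ divide $n$. Take $d=3$ and
\[x_1x_2=\xi x_2x_1,\qquad x_3x_1=\xi x_1x_3,\qquad x_2x_3=\xi^ex_3x_2.\]
Then $\Gamma=n\ZZ^3+\ZZ(e,1,1)$ and $(f_1,f_2,f_3)=(e,1,1)$. The divisor $D_{n^2}$ is supported on one prime, whose ramification index is $e$. For $v=n^2/e+1$ we get $\bar\varrho_v^{[p]}=x_1^{pe}$. This is central if and only if $n\mid pe$. So the condition in Theorem \ref{thm:exist}(3) is best possible, and Theorem \ref{thm:B} has no analogue for $\varrho_v^{[p]}$.
\end{example}

\subsection{Quantum generalized Weyl algebras}
Let $W=\kk[t](\mathbf x,\mathbf y,\sigma,h)$ be a quantum generalized Weyl algebra of degree $m$, as in \cite[Definition 5.1]{CGWZ1}. Suppose that each $\sigma_i$ has finite order $n_i$, and put $n=\operatorname{lcm}(n_1,\dots,n_m)$. The formula for $\varrho$ below was obtained in \cite{CGWZ1} for pairwise coprime $n_i$, and we use the same open cover.

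\begin{proposition}
For all $p$ and $v$, we have $\varrho_v^{[p]}=\bar\varrho_v^{[p]}=t^{pn\max(0,\,v-n)}$. In particular $\varrho(W/Z)=t^{n^2(n-1)}$.
\end{proposition}

\begin{proof}
The domain $W$ is finite over the subalgebra generated by the central elements $t^n$, $x_i^{n_i}$ and $y_i^{n_i}$. For each $i$ choose $z_i\in\{x_i,y_i\}$, and invert all the $z_i$. The result is a localized skew polynomial ring $\kk[t][z_1^{\pm1},\dots,z_m^{\pm1}]$. It has PI degree $n$, and the integer $f$ attached to $t$ is $n$. By the proof of Proposition \ref{pro:skew}, its ideal $\MD_v$ is generated by $t^{n\max(0,\,v-n)}$.

Each $\ZZ^m$-graded component of $W$ coincides with the corresponding component of one of these localizations. So $W$ is their intersection, and Hypothesis \ref{hyp} holds. Since $x_i^{n_i}y_i^{n_i}$ is a nonzero polynomial in $t$, we have
\[\GKdim W/(x_i^{n_i},y_i^{n_i})\le m-1=\GKdim W-2.\]
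Hence the localizations account for all height one primes of $Z$.
\end{proof}

\section{An application}\label{sec:app}

The \emph{ozone group} $\Oz(A)$ consists of the automorphisms of $A$ that fix $Z$ pointwise. For a PI AS regular algebra in characteristic zero, triviality of $\Oz(A)$ implies that $Z$ is Gorenstein \cite{CGWZ3}. Unique factorization determines the group much more precisely.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:B}, there is an exact sequence
\[0\to\Cl(Z)\to\Oz(A)\to\bigoplus_\fp\ZZ/e_\fp\ZZ\to0.\]
Thus $\Oz(A)$ is trivial if and only if $Z$ is a unique factorization domain and every $e_\fp$ equals $1$.
\end{corollary}

\begin{proof}
Let $N=\{u\in Q^\times\mid uA=Au\}$. By the Skolem--Noether theorem, $\Oz(A)\cong N/K^\times$. The homomorphism $N\to\Div A$, $u\mapsto uA$, has kernel $\kk^\times$, and it is surjective by Theorem \ref{thm:B}. So $\Oz(A)$ is the quotient of $\Div A$ by the principal divisors of $Z$. The embedding $\Div Z\to\Div A$ sends $\fp$ to $e_\fp P_\fp$, and the sequence follows.
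\end{proof}

Lemma \ref{lem:twosided} and Proposition \ref{pro:ufr} hold in every dimension. The obstacle in dimension five and above is Step 3 of Theorem \ref{thm:bog}. There, the vanishing of $\Hom$ and $\Ext^1$ together with Serre duality no longer controls all the Ext groups.

\begin{question}\label{que}
Does every noetherian PI AS regular algebra satisfy condition (B)? A positive answer would show that all of them are UFRs.
\end{question}

\begin{thebibliography}{CGWZ3}
\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, Noncommutative projective schemes, Adv. Math. 109 (1994).
\bibitem[BLMS]{BLMS} A. Bayer, M. Lahoz, E. Macr\`i and P. Stellari, Stability conditions on Kuznetsov components, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
\bibitem[BMS]{BMS} A. Bayer, E. Macr\`i and P. Stellari, The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds, Invent. Math. 206 (2016).
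\bibitem[BZ]{BZ} J. Bell and J. J. Zhang, Zariski cancellation problem for noncommutative algebras, Selecta Math. 23 (2017).
\bibitem[BH]{BH} A. Braun and C. R. Hajarnavis, Smooth polynomial identity algebras with almost factorial centers, J. Algebra 299 (2006); and Smooth PI algebras with finite divisor class group, Proc. Amer. Math. Soc. 139 (2011).
\bibitem[BY]{BY} K. A. Brown and M. Yakimov, Azumaya loci and discriminant ideals of PI algebras, Adv. Math. 340 (2018).
\bibitem[CPWZ]{CPWZ} S. Ceken, J. H. Palmieri, Y.-H. Wang and J. J. Zhang, The discriminant criterion and automorphism groups of quantized algebras, arXiv:1402.6625.
\bibitem[CGWZ1]{CGWZ1} K. Chan, J. Gaddis, R. Won and J. J. Zhang, Reflexive hull discriminants and applications, arXiv:2104.11062.
\bibitem[CGWZ2]{CGWZ2} K. Chan, J. Gaddis, R. Won and J. J. Zhang, Ozone groups and centers of skew polynomial rings, arXiv:2302.11471.
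\bibitem[CGWZ3]{CGWZ3} K. Chan, J. Gaddis, R. Won and J. J. Zhang, Ozone groups of Artin--Schelter regular algebras satisfying a polynomial identity, arXiv:2312.13014.
\bibitem[DV]{DV} K. De Naeghel and M. Van den Bergh, Ideal classes of three-dimensional Sklyanin algebras, J. Algebra 276 (2004).
\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[La]{La} A. Langer, Semistable sheaves in positive characteristic, Ann. of Math. 159 (2004).
\bibitem[Li]{Li} C. Li, Stability conditions on Fano threefolds of Picard number 1, J. Eur. Math. Soc. 21 (2019).
\bibitem[LW]{LW} S. Liu and Q.-S. Wu, PI Artin--Schelter regular algebras of dimension 3 are unique factorization rings, preprint (cited from memory).
\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.
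\bibitem[Re]{Re} I. Reiner, \emph{Maximal orders}, Oxford Univ. Press, 2003.
\bibitem[SVdB]{SVdB} J. T. Stafford and M. Van den Bergh, Noncommutative resolutions and rational singularities, Michigan Math. J. 57 (2008).
\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, Homological properties of (graded) Noetherian PI rings, J. Algebra 168 (1994).
\bibitem[Zhu]{Zhu} R. Zhu, A note on the discriminant of reflection Hopf algebras, arXiv:2107.03598.
\end{thebibliography}

\end{document}
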